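\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\swapnumbers

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{The Possible Exponents in Sharp Weighted Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all functions of $p$ which occur as the sharp power of $[w]_{A_p}$ in the
strong-type, or in the weak-type, inequality for a sublinear operator. The conditions
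imposed by sharp extrapolation are not sufficient. What is missing is an interpolation
theorem: if an operator has norm at most $[w]_{A_{p_i}}^{1/p_i+\gamma_i}$ on $L^{p_i}(w)$
for $i=0,1$, where $p_0<p_1$, then for $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$ its
norm on $L^p(w)$ is, up to a logarithmic term, at most $[w]_{A_p}^{1/p+\gamma}$, where
\[
\gamma=(1-\theta)\gamma_0+\theta\,\tfrac{p_1-1}{p-1}\,\gamma_1 .
\]
For the weak type there is exactly one further condition.
\end{abstract}

\maketitle

\section{Introduction}

We ask which powers of the $A_p$ characteristic can appear in a sharp weighted inequality.
For $1<p<\infty$ and a weight $w$ on $\mathbb R^n$, write
\[
\sigma=w^{1-p'},\qquad [w]_{A_p}=\sup_Q\av w_Q\av\sigma_Q^{p-1},
\]
where $\av\cdot_Q$ is the average over the cube $Q$. Functions are real valued, and operator
norms are computed on the space $L^\infty_c$ of bounded functions with compact support.

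\begin{definition}
By a \emph{sublinear operator} we mean an operator $T$, bounded on $L^2(\mathbb R^n)$, with
$|T(f+g)|\le|Tf|+|Tg|$ and $|T(cf)|=|c||Tf|$. It is \emph{non-local} if $\int|g||Tf|>0$ for
some $f,g\in L^\infty_c$ with $fg=0$. Set
\[
N_p(A)=\sup_{[w]_{A_p}\le A}\norm T_{L^p(w)\to L^p(w)},\qquad
W_p(A)=\sup_{[w]_{A_p}\le A}\norm T_{L^p(w)\to L^{p,\infty}(w)} .
\]
The \emph{sharp strong and weak exponents} of $T$ are
\[
\alpha_T(p)=\limsup_{A\to\infty}\frac{\log N_p(A)}{\log A},\qquad
\beta_T(p)=\limsup_{A\to\infty}\frac{\log W_p(A)}{\log A}.
\]
\end{definition}

Among linear operators, non-locality excludes only the multiplication operators. The sharp
form of Rubio de Francia's extrapolation theorem, due to
Dragi\v cevi\'c--Grafakos--Pereyra--Petermichl \cite{DGPP}, says that
\begin{equation}\label{e:RdF}
N_p(A)\lesssim N_q\bigl(CA^{\max\{1,\frac{q-1}{p-1}\}}\bigr),\qquad 1<p,q<\infty .
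\end{equation}
It holds for pairs of functions \cite{Duo}, and therefore also with $W$ in place of $N$.
Our main result lists all the other relations between the exponents at different $p$.

\begin{theorem}\label{t:main}
Let $\alpha:(1,\infty)\to\mathbb R$, and put $\gamma(p)=\alpha(p)-\frac1p$. There is a
non-local sublinear operator with $\alpha_T=\alpha$ if and only if
\begin{enumerate}
\item[(i)] $\gamma\ge0$;
\item[(ii)] $\alpha(p)$ is non-increasing and $(p-1)\alpha(p)$ is non-decreasing;
\item[(iii)] whenever $p_0<p<p_1$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$,
\[
\gamma(p)\le(1-\theta)\gamma(p_0)+\theta\,\frac{p_1-1}{p-1}\,\gamma(p_1).
\]
\end{enumerate}
There is a non-local sublinear operator with $\beta_T=\alpha$ if and only if, in addition,
\begin{enumerate}
\item[(iv)] $(p-1)\gamma(p)$ is non-decreasing.
\end{enumerate}
In both cases $T$ can be taken linear and positive, with $N_p(A)\lesssim A^{\alpha(p)}$ for
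every $p$.
\end{theorem}

Condition (ii) is \eqref{e:RdF}. The substance of the theorem is the necessity of (iii) and
(iv), which we prove in the following quantitative form. Nothing is assumed about a kernel
of $T$.

\begin{theorem}\label{t:int}
Let $T$ be sublinear, $1<p_0<p<p_1<\infty$, $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$,
and $\gamma_0,\gamma_1\ge0$.
\begin{enumerate}
\item[(a)] If $N_{p_i}(A)\le A^{1/p_i+\gamma_i}$ for $i=0,1$ and all $A\ge1$, then
\[
N_p(A)\lesssim A^{1/p+\gamma}(1+\log A)^3,\qquad
\gamma=(1-\theta)\gamma_0+\theta\,\frac{p_1-1}{p-1}\,\gamma_1 .
\]
The same is true with $W$ in place of $N$ throughout.
\item[(b)] If $W_{p_1}(A)\le A^{1/p_1+\gamma_1}$ for all $A\ge1$, then
\[
W_p(A)\lesssim A^{1/p+\gamma}(1+\log A)^3,\qquad \gamma=\frac{p_1-1}{p-1}\,\gamma_1 .
\]
\end{enumerate}
\end{theorem}

For instance, let $T$ obey a linear bound on $L^3(w)$ and a quadratic bound on $L^{3/2}(w)$.
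Extrapolation from either side gives the exponent $2$ on $L^2(w)$. Part (a) gives
$\frac{11}6$, and we will see that this cannot be lowered. Thus
$2\min\{1,\frac1{p-1}\}$, which satisfies (i) and (ii), is the sharp exponent of no
operator. Again, the set of $p$ at which a non-local operator has the least possible
exponent $\frac1p$ is always an interval.

The starting point for this paper was the weak-type theory of square functions.
Lacey--Scurry \cite{LS} found that the weak exponent of the intrinsic square function is
$\max\{\frac1p,\frac12\}$, while by Lerner \cite{L11} the strong exponent is
$\max\{\frac1{p-1},\frac12\}$. The logarithmic term in \cite{LS} was reduced for $p=2$ and
removed for $p>2$ in \cite{DLR,HL}, and Os\k ekowski \cite{Os} has shown that the remaining
logarithm is needed for the dyadic square function. The strong exponent follows by
extrapolation from its value at $p=3$. The weak exponent does not follow in this way from
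its value at $p=2$, since \eqref{e:RdF} gives $\frac1{2(p-1)}$ for $p<2$. Part (b) accounts
for the difference: \emph{every} non-local sublinear operator with $\beta_T(2)=\frac12$ has
$\beta_T(p)=\max\{\frac1p,\frac12\}$ for all $p$.

Sharp exponents have been computed one operator at a time. Buckley \cite{B} found
$\alpha_M(p)=\frac1{p-1}$ and $\beta_M(p)=\frac1p$ for the maximal function, and Hyt\"onen
\cite{H} proved the bound $\max\{1,\frac1{p-1}\}$ for Calder\'on--Zygmund operators. Some
recent answers were not the conjectured ones. Rough singular integrals have
$A_2$ exponent $\frac32$, by Honz\'ik--Lerner \cite{HoL} and, as reported there, K.~Li. The
square function with sharp frequency cutoffs has exponent
$\frac1{2(p-1)}+\max\{1,\frac1{p-1}\}$, by Liu--Wang \cite{LW}. For general operators, the
closest results that we know are \eqref{e:RdF} and the lower bounds for $\alpha_T$ and
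$\beta_T$ in terms of the growth of unweighted norms, due to Luque--P\'erez--Rela \cite{LPR}
and P\'erez--Rivera-R\'ios \cite{PR}. These rest on the Rubio de Francia algorithm.

\section{Proof of Theorem \ref{t:int}}

We will compare the weighted norms of $T$ with a constant that is visibly log-convex in
$1/p$. Cubes have sides parallel to the axes, $\ell(Q)$ is the side length, and distances
are taken in the $\ell^\infty$ norm. Write $\av f_{r,Q}=\av{|f|^r}_Q^{1/r}$ and
$M_rf(x)=\sup_{Q\ni x}\av f_{r,Q}$. The exponents $r$ and $s$ always lie in $(1,2]$, and
\emph{implied constants do not depend on them}. We use these standard facts.
\begin{enumerate}
\item[(M1)] $[M_rf]_{A_1}\lesssim r'$, by Coifman--Rochberg \cite{CR}, and
$\int_QM_rf\lesssim r'|Q|^{1/r'}\norm f_r$, by Kolmogorov's inequality.
\item[(M2)] If $f=0$ a.e.\ on $2Q$, then $\sup_QM_rf\lesssim\inf_QM_rf$.
\item[(RH)] $\av w_{1+\epsilon,Q}\lesssim\av w_Q$ for $0<\epsilon\le c/[w]_{A_p}$; see
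\cite{HP}. This applies to $\sigma$ as well, with $[\sigma]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$.
\end{enumerate}

It suffices to treat linear operators. Indeed, for a given $f$, the Hahn--Banach--Kantorovich
theorem provides a linear operator $T_f$ on $L^2$ with $T_ff=|Tf|$ and $|T_fh|\le|Th|$ for
all $h$. So let $T$ be linear, and put $\Lambda(f,g)=\int g\,Tf$.

\begin{definition}
Let $\Gamma_p=\Gamma_p(r,s)$ be the least constant such that
\begin{equation}\label{e:test}
|\Lambda(f,g)|\le\Gamma_p\Bigl(\int|f|\,M_sg\Bigr)^{1/p}
\Bigl(\norm{M_rf}_{L^\infty(\{g\ne0\})}\norm g_1\Bigr)^{1/p'}
\end{equation}
for all $f,g\in L^\infty_c$ with $fg=0$. Let $\Gamma^*_p=\Gamma^*_p(r,s)$ be the constant
$\Gamma_{p'}(s,r)$ of the adjoint $T^*$.
\end{definition}

Taking geometric means in \eqref{e:test}, we have for fixed $r$ and $s$
\begin{equation}\label{e:convex}
\Gamma_p\le\Gamma_{p_0}^{1-\theta}\Gamma_{p_1}^\theta,\qquad
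\Gamma^*_p\le(\Gamma^*_{p_0})^{1-\theta}(\Gamma^*_{p_1})^\theta .
\end{equation}
One direction of the comparison needs only a suitable weight. It is a variant of the factored
weights of \cite[Chapter 6]{CMP}.

\begin{lemma}\label{l:weight}
If $A=\max\{s',(r')^{p-1}\}$, then $A^{1/p}\Gamma_p\lesssim W_p(CA)$ and
$A^{1/p}\Gamma^*_p\lesssim N_p(CA)$.
\end{lemma}

\begin{proof}
The second estimate is the first one for $T^*$ and $p'$, followed by duality. For the first,
let $f,g\in L^\infty_c$ be non-zero, with $fg=0$ and
$\norm{M_rf}_{L^\infty(\{g\neq0\})}=1$. Set
\[
U=M_sg,\qquad V=1+|f|+\frac1{r'}M_rf,\qquad w=A|g|+UV^{1-p}.
\]
By (M1), $MV\lesssim1+M_rf\le r'V$. Also $\sigma\le VU^{1-p'}$. We check that
$[w]_{A_p}\lesssim A$. If $g$ does not vanish a.e.\ on $2Q$, then
$\av V_Q\lesssim\av V_{2Q}\lesssim1$, so that $\av\sigma_Q^{p-1}\lesssim1/\inf_QU$, while
$\av w_Q\le A\av{|g|}_Q+\av U_Q\lesssim A\inf_QU$. If $g$ vanishes a.e.\ on $2Q$, then (M2)
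applies to $U$, and
\[
\av w_Q\av\sigma_Q^{p-1}\lesssim\av{V^{1-p}}_Q\av V_Q^{p-1}\le[V]_{A_1}^{p-1}\lesssim A .
\]
Since $A|g|\le w$, integration of the distribution function gives
\[
A|\Lambda(f,g)|\le p'\norm{Tf}_{L^{p,\infty}(w)}\norm{Ag}_1^{1/p'}
\le p'\,W_p(CA)\norm f_{L^p(w)}\norm{Ag}_1^{1/p'} .
\]
Finally, $fg=0$ and $|f|\le V$, whence $\norm f_{L^p(w)}^p\le\int|f|\,M_sg$.
\end{proof}

The converse is the main step. It says that these very special weights are extremal, up to a
logarithm.

\begin{theorem}\label{t:converse}
Let $1<p\le q<\infty$ and $[w]_{A_p}\le A$. Define $r$ and $s$ by $r'=C_1A^{1/(p-1)}$ and
$s'=C_1A$, where $C_1=C_1(n,p)$ is large. Then
\begin{align*}
\norm T_{L^p(w)\to L^{p,\infty}(w)}&\lesssim\norm T_{L^2\to L^2}
 +A^{1/p}(1+\log A)^3\,\Gamma_q,\\
\norm T_{L^p(w)\to L^p(w)}&\lesssim\norm T_{L^2\to L^2}
 +A^{1/p}(1+\log A)^3\,(\Gamma_p+\Gamma^*_p).
\end{align*}
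\end{theorem}

This implies Theorem \ref{t:int}. Under any of its hypotheses,
$\norm T_{L^2\to L^2}\lesssim1$, by extrapolation and Marcinkiewicz interpolation. With $r$
and $s$ as above,
\[
\max\{s',(r')^{p_0-1}\}\simeq A,\qquad\max\{s',(r')^{p_1-1}\}\simeq A^{\frac{p_1-1}{p-1}}.
\]
So by Lemma \ref{l:weight} the weak-type hypotheses give $\Gamma_{p_0}\lesssim A^{\gamma_0}$
and $\Gamma_{p_1}\lesssim A^{\gamma_1(p_1-1)/(p-1)}$, and the strong-type hypotheses give the
same bounds for $\Gamma^*_{p_0}$ and $\Gamma^*_{p_1}$ too. Now (a) follows from
\eqref{e:convex} and Theorem \ref{t:converse} with $q=p$, and (b) is the case $q=p_1$.

The necessity of (ii)--(iv) in Theorem \ref{t:main} follows as well. As for (i), take $f,g$
from the definition of non-locality. Testing \eqref{e:test} for $T_f$ on $f$ and $|g|$ shows
that $\Gamma_p(r,s)\ge c>0$ uniformly in $r$ and $s$. So $W_p(A)\gtrsim A^{1/p}$ for large
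$A$, by Lemma \ref{l:weight}.

The rest of this section is the proof of Theorem \ref{t:converse}. We write $\Lambda(f,g)$
as a sparse form with unknown coefficients, show that large coefficients are rare, and sum.
The telescoping is familiar from sparse domination \cite{L16,CCDO}. The idea of keeping the
coefficients, and proving a packing condition for them, is used for rough singular integrals
in \cite{HoL}, where the condition comes from the kernel. That the strong type should be
governed by two weak-type conditions goes back, for Calder\'on--Zygmund operators, to
P\'erez--Treil--Volberg \cite{PTV}.

\subsection{The decomposition}

Fix $f,g\in L^\infty_c$, and a small $\eta\in2^{\mathbb Z}$. We construct bounded open sets
$\Omega_0\supset\Omega_1\supset\cdots$. Given $\Omega_k$, put
\[
\rho_k(x)=\max\{\eta,\tfrac1{100}\dist(x,\Omega_k^c)\},
\]
and let $\mathcal P_k$ be the partition of $\mathbb R^n$ into the maximal dyadic cubes $Q$
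with $\ell(Q)\le\inf_Q\rho_k$. Write $Q_k(x)$ for the cube of $\mathcal P_k$ which contains
$x$. For $Q\in\mathcal P_k$ we have $0.9\,\ell(Q)\le\rho_k\le2.1\,\ell(Q)$ on $9Q$. Hence, if
$Q,Q'\in\mathcal P_k$ and $9Q$ meets $9Q'$, their side lengths differ by a factor of at most
two. In particular the cubes $9Q$ have bounded overlap. Write $Q\sim Q'$ if the closures of
$Q$ and $Q'$ meet, and let $Q^*$ be the union of the cubes $Q'\in\mathcal P_k$ with
$Q'\sim Q$. Then
\[
2Q\subset Q^*\subset5Q .
\]
Let $\mathcal W_k=\{Q\in\mathcal P_k:7Q\subset\Omega_k\}$. If $Q\sim Q'$ and one of the two
has side larger than $\eta$, then both are in $\mathcal W_k$.

Take for $\Omega_0$ a cube centered at the origin, so large that the $2^n$ cubes of
$\mathcal P_0$ with a vertex at the origin cover the supports of $f$ and $g$. Define
\[
\Omega_{k+1}=\bigcup_{Q\in\mathcal W_k}\bigl\{M_r(f\one_Q)>C_0\av f_{r,Q}\bigr\}
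\cup\bigl\{M_s(g\one_Q)>C_0\av g_{s,Q}\bigr\}.
\]
The set contributed by $Q$ lies in $3Q$ and has measure $\lesssim|Q|/C_0$. So a cube of
$\mathcal P_k$ which meets $\Omega_{k+1}$ is contained in $\Omega_k$, and for $C_0=C_0(n)$
large at most half of it lies in $\Omega_{k+1}$. Thus $\mathcal P_{k+1}$ refines
$\mathcal P_k$, and by induction
\begin{equation}\label{e:sparse}
|Q\cap\Omega_{k+m}|\le2^{-m}|Q|,\qquad Q\in\mathcal P_k,\ m\ge0 .
\end{equation}
For large $k$, all cubes of $\mathcal P_k$ have side $\eta$.

Call an arbitrary cube $I$ \emph{$k$-large} if it meets some $Q\in\mathcal P_k$ with
$\ell(Q)\le2\ell(I)$. This is so if $I$ meets two cubes $Q\not\sim Q'$ of $\mathcal P_k$. On
a $k$-large cube, $\rho_k\le5\ell(I)$. Therefore all cubes of $\mathcal P_k$ which meet $I$
lie in $11I$, and a fixed dilate of $I$ meets $\Omega_k^c$. The last property gives
\begin{equation}\label{e:flat}
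\av{f\one_Q}_{r,I}\lesssim\av f_{r,Q},\quad\av{g\one_Q}_{s,I}\lesssim\av g_{s,Q}
\qquad\text{if $Q\in\mathcal W_k$ and $I$ is $(k+1)$-large.}
\end{equation}

A \emph{link} of level $k$ is a triple $e=(k,Q_e,Q'_e)$ with $Q_e,Q'_e\in\mathcal W_k$ and
$Q_e\sim Q'_e$. Put
\[
\Lambda_e(f,h)=\sum_{\substack{U,V\in\mathcal P_{k+1},\ U\not\sim V\\
U\subset Q_e,\ V\subset Q'_e}}\Lambda(f\one_U,h\one_V).
\]
There are finitely many links, and we discard those with $\Lambda_e(f,g)=0$. Let $S_e$ be the
triple of the larger of $Q_e$ and $Q'_e$, with ties broken arbitrarily; it contains both
cubes. Define $F_e$, $G_e$ and $\lambda_e$ by
\[
F_e=\av f_{r,Q_e},\qquad G_e=\av g_{s,Q'_e},\qquad|\Lambda_e(f,g)|=\lambda_eF_eG_e|S_e| .
\]
Let $D_k$ be the sum of $\Lambda(f\one_Q,g\one_{Q'})$ over all $Q\sim Q'$ in $\mathcal P_k$.
Then $D_0=\Lambda(f,g)$, and $D_k-D_{k+1}$ is the sum of $\Lambda_e(f,g)$ over the links of
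level $k$. Consequently
\begin{equation}\label{e:dec}
|\Lambda(f,g)|\le\sum_e\lambda_eF_eG_e|S_e|
+C\norm T_{L^2\to L^2}\int\av f_{2,B(x,2\eta)}\av g_{2,B(x,2\eta)}\,dx .
\end{equation}
The integral tends to $\int|fg|$ as $\eta\to0$, and our estimates for the sum will not depend
on $\eta$.

The cubes $S_e$ of one level have bounded overlap, counted with multiplicity. Let $R$ be any
cube, and $k_0$ the least level of a link with $S_e\subset R$. Then $R$ is $k_0$-large, and
\eqref{e:sparse} gives
\begin{equation}\label{e:levels}
\sum_{\substack{S_e\subset R\\ e\text{ of level }k_0+m}}|S_e|
\lesssim|R\cap\Omega_{k_0+m}|\lesssim2^{-m}|R| .
\end{equation}

\subsection{The packing estimate}

\begin{lemma}\label{l:pack}
Let $1<q<\infty$ and $\Gamma=\Gamma_q(r,s)$. Then $\lambda_e\lesssim\Gamma$ for every link,
and for every cube $R$ and every $\lambda>0$,
\[
\sum_{S_e\subset R,\ \lambda_e>\lambda}G_e|S_e|
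\lesssim\min\bigl\{s',\,(\log s')^2(\Gamma/\lambda)^{q'}\bigr\}\av g_{s,R}|R| .
\]
\end{lemma}

The hypothesis \eqref{e:test} speaks only of separated functions, while $f$ and $g$ may be
interlaced at every level. We separate them by deleting parts of $g$ at random, level after
level, and enlarging the parts that remain. The law of the deletions is size-biased. This
keeps the expectation of the function fixed, while its local $L^s$ norms are controlled for
every outcome.

\begin{proof}
\emph{Step 1. One link.} Fix a level $k$. Let $\zeta_V$, $V\in\mathcal P_{k+1}$, be
independent and uniform on $\{0,1\}$, and put
\begin{equation}\label{e:uv}
u(y)=2\zeta_{Q_{k+1}(y)},\qquad v(x)=\prod_{V\sim Q_{k+1}(x)}2(1-\zeta_V).
\end{equation}
These functions are bounded, $uv=0$, and $\E u(y)=1$. The expectation of $v(x)u(y)$ is $1$ if
$Q_{k+1}(x)\not\sim Q_{k+1}(y)$, and otherwise the product vanishes. So for a link $e$ of
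level $k$,
\[
\Lambda_e(f,g)=\E\,\Lambda(fv\one_{Q_e},gu\one_{Q'_e}).
\]
A cube meeting both $\{u\ne0\}$ and $\{v\ne0\}$ is $(k+1)$-large. By \eqref{e:flat},
\begin{equation}\label{e:onelink}
M_r(fv\one_{Q_e})\lesssim F_e\ \text{ on }\{u\ne0\},\qquad
M_s(gu\one_{Q'_e})\lesssim G_e\ \text{ on }\{v\ne0\}.
\end{equation}
Now \eqref{e:test} gives $\lambda_e\lesssim\Gamma$.

\smallskip
\emph{Step 2. Reductions.} We may assume that $\lambda\lesssim\Gamma<\infty$ and
$\av g_{s,R}=1$. By \eqref{e:levels} and H\"older's inequality, the links of level $k_0+m$
contribute at most $C2^{-m/s'}|R|$ to the sum. This proves the bound $s'|R|$. Set
\[
\tau=\log_2s',\qquad L=\lceil(n+4)\tau^2\rceil,\qquad\delta=(s')^{-2},\qquad
\kappa=(2/\delta)^{1/s'} .
\]
The levels with $m<L$ or $m>s'\tau$ contribute at most $CL|R|$, which is acceptable.

Color each $\mathcal P_k$ with a bounded number of colors, so that cubes $P$ of one color have
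disjoint $P^*$. For a remaining link $e$ of level $k$, let $P(e)$ be the cube of
$\mathcal P_{k-L}$ containing $Q_e$. Then $P(e)\subset11R$, $P(e)\subset\Omega_{k-L}$ and
$Q'_e\subset P(e)^*$. Sort the remaining links into $O(L)$ classes, by the residue of $k$
modulo $2L$ and the color of $P(e)$. It suffices to prove for one class $\mathcal E$ that
\begin{equation}\label{e:goal}
X:=\sum_{e\in\mathcal E}G_e|S_e|\lesssim(\Gamma/\lambda)^{q'}|R| .
\end{equation}
Let $k_1<\dots<k_J$ be the levels which occur in $\mathcal E$. Then
$J\le1+s'\tau/(2L)\le s'$, and so
\begin{equation}\label{e:param}
\kappa^J\lesssim1,\qquad Js'(\delta+2^{-L/2})\lesssim1 .
\end{equation}
Let $\mathcal C_j$ be the set of cubes $P(e)$ with $e\in\mathcal E$ of level $k_j$. For
$P\in\mathcal C_j$, let $\mathcal E_P$ be the set of these links with $P(e)=P$.

\smallskip
\emph{Step 3. The random functions.} Put $h_0=g\one_R$. Suppose that $h_{j-1}$ has been
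chosen, and let $k=k_j$ and $P\in\mathcal C_j$. Take variables $\zeta_V$ as in Step 1 for the
cubes $V\in\mathcal P_{k+1}$ in $P^*$, and variables $\xi_Q\in\{0,1\}$ of mean $\delta$ for
the cubes $Q\in\mathcal P_k$ in $P^*$. Let $\E_0$ be the expectation under which all of these
are independent. Then \eqref{e:uv} defines $u$ on $P^*$ and $v$ on $P$. With $\epsilon_e$ the
sign of $\Lambda_e(f,g)$, set
\[
a_P(y)=\delta^{-1}\xi_{Q_k(y)}\,u(y)\one_{P^*}(y),\qquad
b_P=v\sum_{e\in\mathcal E_P}\epsilon_e\,\frac{\xi_{Q'_e}-\delta}{1-\delta}\,
\frac{f\one_{Q_e}}{F_e}.
\]
The $\E_0$-mean of $\delta^{-1}\xi_Q(\xi_{Q'_e}-\delta)/(1-\delta)$ is $1$ if $Q=Q'_e$ and
$0$ otherwise. Hence for any $h\in L^\infty_c$,
\begin{equation}\label{e:mean}
\E_0(ha_P)=h\one_{P^*},\qquad
\E_0\Lambda(b_P,ha_P)=\sum_{e\in\mathcal E_P}\frac{\epsilon_e}{F_e}\Lambda_e(f,h).
\end{equation}
Also $\E_0a_P^s=\kappa^s$ on $P^*$, so that $\E_0\norm{ha_P}_s\le\kappa\norm{h\one_{P^*}}_s$.

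We do not sample the variables from the independent law. Put
\[
Z_P=\frac{\norm{h_{j-1}a_P}_s}{\E_0\norm{h_{j-1}a_P}_s},
\]
with $Z_P=1$ if $h_{j-1}=0$ a.e.\ on $P^*$. Independently for different $P\in\mathcal C_j$,
sample the variables from the law with density $Z_P$ with respect to the independent one.
Define
\[
h_j=h_{j-1}a_P/Z_P\ \text{ on }P^*,\ P\in\mathcal C_j,\qquad
h_j=h_{j-1}\ \text{ elsewhere},\qquad b_j=\sum_{P\in\mathcal C_j}b_P .
\]
From now on $\E$ is the expectation for this process, which has finitely many outcomes. If a
quantity depends on the variables of $P$, and is positively homogeneous of degree one in
$h_j\one_{P^*}$, then the two factors $Z_P$ cancel:
\begin{equation}\label{e:bias}
\E\bigl[\Phi(\xi,\zeta,h_j\one_{P^*})\bigm|\text{steps }1,\dots,j-1\bigr]
=\E_0\Phi(\xi,\zeta,h_{j-1}a_P).
\end{equation}
In particular $(h_j)$ is a martingale. We have $h_j=m_jh_0$, where $m_j\ge0$ is constant on
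the cubes of $\mathcal P_{k_j+1}$ and $\E m_j\le1$. For every outcome,
\begin{equation}\label{e:mass}
\norm{h_j\one_{P^*}}_s\le\kappa\norm{h_{j-1}\one_{P^*}}_s,\qquad P\in\mathcal C_j .
\end{equation}
By \eqref{e:param}, $\norm{h_j}_s\lesssim|R|^{1/s}$ and $\norm{h_j}_1\lesssim|R|$. Also, for
every outcome,
\begin{equation}\label{e:b}
|b_j|\lesssim\sum_{Q\in\mathcal W_{k_j}}\frac{|f|\one_Q}{\av f_{r,Q}},\qquad
\int|b_P|+\int|b_P|^r\lesssim|P\cap\Omega_{k_j}|\le2^{-L}|P|,
\end{equation}
where $0/0=0$. With (M2) and (M1), this gives
\begin{equation}\label{e:far}
\sum_{P\in\mathcal C_j}\int|b_P|\,M_s(h_j\one_{(P^*)^c})
\lesssim2^{-L}\int_{11R}M_sh_j\lesssim2^{-L}s'|R| .
\end{equation}

We will apply \eqref{e:test} to $b=\sum_jb_j$ and $h_J$. If $b_j(x)\ne0$, then $h_j$, and
hence $h_J$, vanishes on $Q_{k_j+1}(x)^*$. So $bh_J=0$, and
\begin{equation}\label{e:large}
\text{a cube which meets $\{b_j\ne0\}$ and $\{h_J\ne0\}$ is $(k_j+1)$-large.}
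\end{equation}

\smallskip
\emph{Step 4. We have $M_rb\lesssim1$ on $\{h_J\ne0\}$.} Let $I$ meet $\{h_J\ne0\}$, and let
$j$ be the first index for which $I$ meets $\{b_j\ne0\}$. Then $I$ is $(k_j+1)$-large. In the
first bound of \eqref{e:b}, the cubes with $\ell(Q)\le\ell(I)$ contribute at most $C|3I|$ to
$\int_I|b_j|^r$. A bounded number of larger cubes meet $I$, and each contributes at most
$C|I|$ by \eqref{e:flat}. For $i>j$, apply \eqref{e:sparse} to the cubes of
$\mathcal P_{k_j+1}$ which meet $I$, to get $\int_I|b_i|^r\lesssim2^{k_j-k_i}|I|$. Since
$r\le2$, the triangle inequality gives $\av b_{r,I}\lesssim1$.

\smallskip
\emph{Step 5. We have $\E\int|b|\,M_sh_J\lesssim X+|R|$.} First we show that the later steps
do no harm:
\begin{equation}\label{e:later}
M_sh_J\lesssim M_sh_j\qquad\text{on }\{b_j\ne0\}.
\end{equation}
Let $z\notin\Omega_{k_j+1}$, $i>j$ and $P\in\mathcal C_i$. Let $U$ be the cube of
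$\mathcal P_{k_j+1}$ which contains $P$. We have $P\subset\Omega_{k_i-L}$ and
$k_i-L-k_j-1\ge n(i-j)$, so \eqref{e:sparse} gives $\ell(P)\le2^{j-i}\ell(U)$. Then
$\ell(U)>\eta$, whence $\dist(U,z)\ge100\,\ell(U)$, and the diameter of $P^*$ is at most
$2^{j-i}\dist(P^*,z)$. It follows from \eqref{e:mass} that for all $t>0$,
\[
\norm{h_i\one_{B(z,t)}}_s\le\kappa\norm{h_{i-1}\one_{B(z,(1+2^{j-i})t)}}_s,
\quad\text{and so}\quad
\norm{h_J\one_{B(z,t)}}_s\lesssim\norm{h_j\one_{B(z,3t)}}_s .
\]
By \eqref{e:large}, a cube $I$ which meets $\{b_j\neq0\}$ and $\{h_J\ne0\}$ lies in such a
ball with $t\simeq\ell(I)$. This proves \eqref{e:later}.

In view of \eqref{e:far} and \eqref{e:bias}, it remains to estimate
$\E_0\int|b_P|H_P$, where $H_P=M_s(h_{j-1}a_P)$. In the term of $b_P$ belonging to
$e\in\mathcal E_P$, split $h_{j-1}a_P$ into its parts on and off $Q'_e$. By
\eqref{e:onelink}, the part on $Q'_e$ has maximal function at most
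$Cm_{j-1}(Q'_e)\delta^{-1}\xi_{Q'_e}G_e$ on $\{v\ne0\}$. So it contributes at most
\[
Cm_{j-1}(Q'_e)\,G_e|S_e| .
\]
The part off $Q'_e$, together with $v$, is independent of $\xi_{Q'_e}$, and
$\E_0|\xi_{Q'_e}-\delta|\le2\delta$. So this part contributes at most
\[
C\delta\,\E_0\int_{Q_e}\frac{|f|}{F_e}\,vH_P\lesssim\delta\,\E_0\int_{Q_e}H_P .
\]
Here we used that on a cube $U\in\mathcal P_{k_j+1}$ in $Q_e$ where $v\ne0$, (M2) applies to
$H_P$, and $\av{|f|}_U\lesssim F_e$ by \eqref{e:flat}. By (M1) and H\"older's inequality, the
sum of the last expressions over $e\in\mathcal E_P$ and $P\in\mathcal C_j$ is at most
\[
C\delta s'\sum_{P\in\mathcal C_j}|P|^{1/s'}\norm{h_{j-1}\one_{P^*}}_s\lesssim\delta s'|R| .
\]
Take expectations, use $\E m_{j-1}\le1$, and sum over $j$. By \eqref{e:param},
\[
\E\int|b|\,M_sh_J\lesssim X+Js'(\delta+2^{-L})|R|\lesssim X+|R| .
\]

\smallskip
\emph{Step 6. We have $\E\Lambda(b,h_J)\ge\lambda X-C\Gamma|R|$.} By the martingale property,
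\[
\E\Lambda(b,h_J)=\sum_j\sum_{P\in\mathcal C_j}\E\Lambda(b_P,h_j\one_{P^*})
+\sum_j\E\sum_{P\in\mathcal C_j}\Lambda(b_P,h_j\one_{(P^*)^c}).
\]
By \eqref{e:bias}, \eqref{e:mean} and $\E h_{j-1}=g\one_R$, the first double sum equals
$\sum_{e\in\mathcal E}\lambda_eG_e|S_e|\ge\lambda X$. For the second, fix $j$ and an outcome.
Choose a subfamily $\mathcal C\subset\mathcal C_j$ uniformly at random, and put
\[
b'=2\sum_{P\in\mathcal C}b_P,\qquad
h'=h_j\Bigl(1-\sum_{P\in\mathcal C}\one_{P^*}
+\sum_{P\in\mathcal C_j\setminus\mathcal C}\one_{P^*}\Bigr).
\]
The average of $\Lambda(b',h')$ over $\mathcal C$ is
$\sum_{P\in\mathcal C_j}\Lambda(b_P,h_j\one_{(P^*)^c})$. We have $b'h'=0$. If a cube $I$
meets $\{h'\ne0\}$ and some $P\in\mathcal C$, then $P\subset5I$. So
$M_rb'\lesssim2^{-L/r}$ on $\{h'\ne0\}$, by \eqref{e:b}. With \eqref{e:far} and
\eqref{e:test}, we get $|\Lambda(b',h')|\lesssim\Gamma\,2^{-L/2}s'|R|$. The sum over $j$ is
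at most $C\Gamma|R|$, by \eqref{e:param}.

\smallskip
Now apply \eqref{e:test} to $b$ and $h_J$, and take expectations. By Steps 4--6 and Jensen's
inequality,
\[
\lambda X\lesssim\Gamma\,(X+|R|)^{1/q}|R|^{1/q'} .
\]
As $\lambda\lesssim\Gamma$, this implies \eqref{e:goal}.
\end{proof}

\subsection{Summation}

We now prove Theorem \ref{t:converse}. We freeze the local $A_p$ ratio, as in \cite{LPeR},
and use two families of principal cubes, as in \cite{H14}. Write $f=\phi\sigma$ and
$g=\psi w$. Let $t=\frac{1+p}2$, $t_*=\frac{1+p'}2$, and
\[
\phi_S=\Bigl(\frac1{\sigma(S)}\int_S|\phi|^t\sigma\Bigr)^{1/t},\qquad
\psi_S=\Bigl(\frac1{w(S)}\int_S|\psi|^{t_*}w\Bigr)^{1/t_*}.
\]
H\"older's inequality gives
$\av{|f|^r}_S\le\av{|\phi|^t\sigma}_S^{r/t}\av{\sigma^{1+\epsilon}}_S^{1-r/t}$ with
$\epsilon=\frac{t(r-1)}{t-r}$. For $C_1$ large (RH) applies, and the same is true for $g$.
Thus
\begin{equation}\label{e:RH}
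\av f_{r,S}\lesssim\phi_S\av\sigma_S,\qquad\av g_{s,S}\lesssim\psi_S\av w_S .
\end{equation}

The triples of dyadic cubes fall into $3^n$ families, in each of which any two cubes are
nested or disjoint \cite[Theorem 3.1]{LN}. Let $\lambda$ and $B$ be powers of two, with
$1\le B\le A$. Let $\mathcal E$ be any non-empty set of links whose cubes $S_e$ lie in one of
these families, and for which
\[
\lambda<\lambda_e\le2\lambda,\qquad B\le\av w_{S_e}\av\sigma_{S_e}^{p-1}<2B .
\]
By Lemma \ref{l:pack}, $\lambda\lesssim\Gamma_q$. Since $q'\le p'$, that lemma and
\eqref{e:RH} give, for every cube $R$,
\begin{equation}\label{e:K}
\sum_{e\in\mathcal E,\ S_e\subset R}G_e|S_e|\lesssim K_\lambda\psi_R\,w(R),\qquad
K_\lambda=\min\bigl\{s',(\log s')^2(\Gamma_q/\lambda)^{p'}\bigr\}.
\end{equation}
Splitting at $\lambda=\Gamma_q/s'$, we see that
\begin{equation}\label{e:sumK}
\sum_{\lambda\lesssim\Gamma_q}\lambda K_\lambda^{1/p'}\lesssim(\log s')^3\,\Gamma_q .
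\end{equation}

For a cube $S=S_e$ with $e\in\mathcal E$, and $\vartheta=\min\{\frac1p,\frac1{p'}\}$, we have
\begin{gather*}
\av\sigma_S\av w_S|S|\simeq B^{1/p}\sigma(S)^{1/p}w(S)^{1/p'},\\
\sigma(S)^{1/p}w(S)^{1/p'}\simeq(B^{1/p}|S|)^\vartheta\,
\sigma(S)^{\frac1p-\frac\vartheta{p'}}\,w(S)^{\frac1{p'}-\frac\vartheta p}.
\end{gather*}
The last three exponents are positive and add up to one. Apply H\"older's inequality on each
level, with the bounded overlap and \eqref{e:levels}. This gives, for every such $S$,
\begin{equation}\label{e:top}
\sum_{e\in\mathcal E,\ S_e\subset S}\sigma(S_e)^{1/p}w(S_e)^{1/p'}
\lesssim\sigma(S)^{1/p}w(S)^{1/p'} .
\end{equation}

Choose a family $\mathcal F$ of principal cubes among the $S_e$, $e\in\mathcal E$. It contains
the maximal cubes and, with each $P$, the maximal cubes $S_e\subset P$ for which
$\phi_{S_e}>2\phi_P$. Define $\mathcal G$ in the same way from $\psi$. Since $t<p$ and
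$t_*<p'$, the dyadic maximal theorem gives
\[
\sum_{P\in\mathcal F}\phi_P^p\,\sigma(P)\lesssim\norm f_{L^p(w)}^p,\qquad
\Psi:=\sum_{P\in\mathcal G}\psi_P^{p'}w(P)\lesssim\norm g_{L^{p'}(\sigma)}^{p'} .
\]
Let $\pi(e)\in\mathcal F$ and $\pi_*(e)\in\mathcal G$ be the minimal cubes containing $S_e$,
and let $\mathcal E'$ consist of the links with $\pi(e)\subset\pi_*(e)$. For these links
$\pi_*(e)$ is determined by $\pi(e)$. We claim that
\begin{equation}\label{e:half}
\sum_{e\in\mathcal E'}F_eG_e|S_e|\lesssim B^{1/p}K_\lambda^{1/p'}\norm f_{L^p(w)}\Psi^{1/p'}.
\end{equation}
By \eqref{e:RH}, we can divide $\mathcal E'$ into sets $\mathcal E'_m$, $m\ge0$, on which
$G_e\simeq2^{-m}\psi_{\pi_*(e)}\av w_{S_e}$. For each $P\in\mathcal F$, take the maximal cubes
among the $S_e$ with $e\in\mathcal E'_m$ and $\pi(e)=P$, and select one such link for each of
them. Let $\mathcal T_m$ be the set of selected links. By \eqref{e:RH} and \eqref{e:top},
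\[
\sum_{e\in\mathcal E'_m}F_eG_e|S_e|\lesssim2^{-m}B^{1/p}
\Bigl(\sum_{e\in\mathcal T_m}\phi_{\pi(e)}^p\,\sigma(S_e)\Bigr)^{1/p}
\Bigl(\sum_{e\in\mathcal T_m}\psi_{\pi_*(e)}^{p'}w(S_e)\Bigr)^{1/p'} .
\]
The selected cubes with the same $\pi(e)$ are disjoint, so the first sum on the right is at
most $C\norm f_{L^p(w)}^p$. By \eqref{e:K}, the second is at most
\[
C2^m\sum_{P\in\mathcal G}\psi_P^{p'-1}\sum_{e\in\mathcal E,\ S_e\subset P}G_e|S_e|
\lesssim2^mK_\lambda\Psi .
\]
The remaining factor $2^{-m/p}$ is summable, and \eqref{e:half} follows.

\smallskip
\emph{The strong type.} Take $q=p$. The decomposition is symmetric in $(f,r)$ and $(g,s)$, so
Lemma \ref{l:pack} also applies to $T^*$ and $p'$. Hence the links of
$\mathcal E\setminus\mathcal E'$ are estimated in the same way, with
$\min\{r',(\log r')^2(\Gamma^*_p/\lambda)^p\}^{1/p}$ in place of $K_\lambda^{1/p'}$, and with
$\lambda\lesssim\Gamma_p^*$. Multiply by $\lambda$, and sum over $\lambda$ by \eqref{e:sumK}
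and its counterpart, then over $B$ and the $3^n$ families. We obtain
\[
\sum_e\lambda_eF_eG_e|S_e|\lesssim A^{1/p}(1+\log A)^3(\Gamma_p+\Gamma^*_p)
\norm f_{L^p(w)}\norm g_{L^{p'}(\sigma)} .
\]
Let $\eta\to0$ in \eqref{e:dec}, and use $\int|fg|\le\norm f_{L^p(w)}\norm g_{L^{p'}(\sigma)}$.

\smallskip
\emph{The weak type.} It suffices to bound $|\Lambda(f,g)|$ by the stated multiple of
$\norm f_{L^p(w)}\norm g_1^{1/p'}$ when $|g|\le w$. Indeed, one then takes
$g=w\one_E\operatorname{sgn}Tf$, with $E$ a bounded subset of a level set of $|Tf|$ on which
$w$ is bounded. Now $|\psi|\le1$, and we divide the links further, so that
$2^{-i-1}<\psi_{S_e}\le2^{-i}$ on $\mathcal E$, for some $i\ge0$. Then $\mathcal G$ consists
of the maximal cubes alone, $\mathcal E'=\mathcal E$, and
\[
\Psi\le2^{-i(p'-t_*)}\int|\psi|^{t_*}w\le2^{-i(p'-t_*)}\norm g_1 .
\]
So \eqref{e:half} can be summed over $i$, and then over $\lambda$ and $B$ as before. Since
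$\int|fg|\le\norm f_{L^p(w)}\norm g_1^{1/p'}$, the proof of Theorem \ref{t:converse} is
complete.

\begin{remark}
The factor $(1+\log A)^3$ comes from the $O(L)$ classes in Step 2 and from \eqref{e:sumK}. It
has no effect on Theorem \ref{t:main}. We do not know whether some logarithm is needed in
Theorem \ref{t:int}.
\end{remark}

\section{Examples}

It remains to show that the conditions of Theorem \ref{t:main} are sufficient. The building
block has rank one. Take an integer $K\ge1$ and numbers $\mu\ge K$ and $\nu\ge1$. For
$1\le k\le K$ let $I_k=(0,2^{-k})^n$, and let $E_k$ be a cube of side $2^{-k-1-\nu}$ inside
$(2^{-k-1},2^{-k})^n$. Put $D=(0,2^{-K-1-\mu})^n$, and
\[
H_{K,\mu,\nu}f=\one_D\sum_{k=1}^K\frac1{|I_k|}\int_{E_k}f .
\]

Let $[w]_{A_q}\le A$ and $\sigma=w^{1-q'}$. By (RH) and H\"older's inequality,
\[
w(D)\lesssim e^{-c\mu/A}\,w(I_k),\qquad
\sigma(E_k)\lesssim e^{-c\nu A^{-1/(q-1)}}\sigma(I_k).
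\]
The norm of $H=H_{K,\mu,\nu}$ on $L^q(w)$ is
$w(D)^{1/q}(\sum_k|I_k|^{-q'}\sigma(E_k))^{1/q'}$. This and the dual computation give
\begin{equation}\label{e:upper}
\begin{split}
\norm H_{L^q(w)\to L^q(w)}&\lesssim A^{1/q}K^{1/q'}
 \exp\bigl(-c\mu A^{-1}-c\nu A^{-1/(q-1)}\bigr),\\
\norm{H^*}_{L^q(w)\to L^q(w)}&\lesssim A^{1/q}K^{1/q}
 \exp\bigl(-c\nu A^{-1}-c\mu A^{-1/(q-1)}\bigr),
\end{split}
\end{equation}
with constants depending only on $n$ and $q$.

For a lower bound, test \eqref{e:test} with $r'=2\nu$, $s'=2\mu$, and
\[
f=\sum_{k=1}^K\frac{|I_k|}{|E_k|}\one_{E_k},\qquad g=\frac{\one_D}{|D|}.
\]
We have $\int_{E_k}f^r\lesssim|I_k|$ and $(|I_k|/|D|)^{1/s'}\lesssim1$, and a cube meeting
both $D$ and $E_k$ has side at least $2^{-k-2}$. Hence $M_rf\lesssim1$ on $D$, and
$M_sg\lesssim|I_k|^{-1}$ on $E_k$, so that $\int fM_sg\lesssim K$. As $\int gHf=K$, the
operator $H$ has
\begin{equation}\label{e:lower}
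\Gamma_p(r,s)\gtrsim K^{1/p'},\qquad1<p<\infty .
\end{equation}

Now let $\alpha$ satisfy (i)--(iii). Fix $p$, put $t=\frac1{p-1}$, and define
\[
\Phi(x)=\gamma(q)\max\{1,(q-1)t\},\qquad x=\tfrac1q\in(0,1).
\]
Consider the slopes of the chords joining the point $(\frac1p,\gamma(p))$ to the other points
of the graph of $\Phi$. Condition (iii) says that no slope on the left exceeds a slope on the
right. Condition (ii) says that the slopes on the right are at least $-1$, and that those on
the left are at most $t$. So there is a $\varsigma\in[-1,t]$ with
\begin{equation}\label{e:support}
\gamma(p)+\varsigma\bigl(\tfrac1q-\tfrac1p\bigr)\le\gamma(q)\max\{1,(q-1)t\},
\qquad1<q<\infty .
\end{equation}
Under (iv) the slopes on the left are at most $0$, and we take $\varsigma\le0$.

For $N\ge2$, let $K=\lfloor N^{|\varsigma|}\rfloor$, and
\[
T_{p,N}=\begin{cases}
N^{\gamma(p)}K^{-1/p'}H_{K,N,N^t},&\varsigma\le0,\\[2pt]
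N^{\gamma(p)}K^{-1/p}H^*_{K,N^t,N},&\varsigma>0 .
\end{cases}
\]
Use \eqref{e:lower} at $p$ in the first case and at $p'$ in the second. By Lemma
\ref{l:weight}, there is a weight with $[w]_{A_p}\lesssim N$ and
\begin{equation}\label{e:attained}
\norm{T_{p,N}}_{L^p(w)\to L^p(w)}\gtrsim N^{\alpha(p)} .
\end{equation}
If $\varsigma\le0$, this holds for the weak-type norm as well. On the other hand, let
$[w]_{A_q}\le A$, and put $B=\max\{N,N^{(q-1)t}\}$. By \eqref{e:upper} and \eqref{e:support},
\[
\norm{T_{p,N}}_{L^q(w)\to L^q(w)}\lesssim A^{1/q}B^{\gamma(q)}
\exp\bigl(-c\min\{B/A,(B/A)^{1/(q-1)}\}\bigr)\lesssim A^{\alpha(q)},
\]
because $\gamma(q)\ge0$. The constants here do not depend on $p$ or $N$.

Take a sequence $(p_i)$ dense in $(1,\infty)$, and set
\[
T=\sum_{i,j\ge1}2^{-i}j^{-2}\,T_{p_i,2^j}.
\]
This is a positive, non-local linear operator with $N_q(A)\lesssim A^{\alpha(q)}$ for every
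$q$. By positivity and \eqref{e:attained}, $\alpha_T(p_i)=\alpha(p_i)$ for all $i$, and under
(iv) also $\beta_T(p_i)=\alpha(p_i)$. The functions $\alpha$, $\alpha_T$ and $\beta_T$ all
satisfy (ii), and are therefore continuous. So these equalities hold at every $p$, and
Theorem \ref{t:main} is proved.

Finally, take $p=2$, $\gamma(2)=\frac43$ and $\varsigma=0$ in the definition of $T_{p,N}$.
Then \eqref{e:support} holds with $\gamma(q)=\frac43\min\{1,\frac1{q-1}\}$. So the operator
$\sum_jj^{-2}T_{2,2^j}$ obeys a linear bound on $L^3(w)$ and a quadratic bound on
$L^{3/2}(w)$, and its exponent on $L^2(w)$ is exactly $\frac{11}6$.

\end{document}
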